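\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rN}{\mathrm{N}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
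\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\title{Configuration spaces on a wedge of circles and the growth of the weight zero cohomology of $\M_{2,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the growth of the weight $0$ compactly supported rational cohomology of $\M_{2,n}$. Its dimension is $(n-1)!\,n^{\log 2+o(1)}$ in degree $n+2$, and exceeds this by $n!/12$ in degree $n+3$. This replaces the lower bound of Gadish and Hainaut by one with the optimal exponent.

The result follows from a theorem on configurations of $n$ points on a wedge of $g$ circles: their compactly supported cohomology in degree $n-1$ has dimension $(n-1)!\,n^{\log g+o(1)}$. The main work is the upper bound, which rests on expansion inequalities in free Lie algebras.
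\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the size of two closely related families of cohomology groups, one attached to moduli spaces of genus $2$ curves and the other to configuration spaces of graphs. Each is computed by a complex with two terms, so its Euler characteristic is known. The individual Betti numbers depend on the rank of the differential, and our aim is to estimate that rank. Cohomology has rational coefficients throughout, and logarithms are natural.

\subsection{Unstable cohomology of \texorpdfstring{$\M_{2,n}$}{M2,n}}

The weight $0$ part of $H^*_c(\M_{2,n})$ lives in degrees $n+2$ and $n+3$. Chan showed that for $n\geq4$ the second group is larger than the first by exactly $n!/12$ \cite[Theorems 1.2 and 1.3]{Cha}. The first group is Poincar\'e dual to the top weight cohomology in the virtual cohomological dimension. Gadish and Hainaut \cite[Theorem 1.1]{GH24} found explicit $\SG_n$-subrepresentations in both degrees, built from the homology of $\M_{0,n}$ and of configurations in $S^3$. These grow super-exponentially, with total dimension $O((n-1)!\log n)$. We show that even the smaller group is larger than this by a power of $n$, and we find the power.

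\begin{thm}\label{thm:main}
As $n\to\infty$,
\[
\dim \gr^W_0H^{n+*}_c(\M_{2,n})=
\begin{cases}
(n-1)!\;n^{\log 2+o(1)} & \text{if } *=2,\\[2pt]
\dfrac{n!}{12}+(n-1)!\;n^{\log 2+o(1)} & \text{if } *=3.
\end{cases}
\]
For some $c>0$ and all large $n$, the dimension for $*=2$ is at least $c\,(n-1)!\,n^{\log2}(\log n)^{-3/2}$.
\end{thm}

The same exponent governs the multiplicities of most irreducible representations $\chi_\pi$ of $\SG_n$.

\begin{cor}\label{cor:mult}
Choose $\pi\vdash n$ with Plancherel probability $(\dim\chi_\pi)^2/n!$. With probability tending to $1$, the multiplicity of $\chi_\pi$ in $\gr^W_0H^{n+2}_c(\M_{2,n})$ is $n^{\log2-1+o(1)}\dim\chi_\pi$.
\end{cor}

\subsection{Configurations on wedges of circles}

Let $R_g$ be a wedge of $g$ circles and let $F(R_g,n)$ be its space of $n$ distinct ordered points. The groups $H_c^*(F(R_g,n))$ are representations of $\SG_n\times\Out(F_g)$, concentrated in degrees $n-1$ and $n$. Their multiplicity spaces are the bead representations of Turchin and Willwacher \cite{TW19}. For $g=2$ they contain the groups of Theorem \ref{thm:main} as direct summands.

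\begin{thm}[\textbf{Growth in codimension one}]\label{thm:wedge}
For every fixed $g\geq2$,
\[
\dim H^{n-1}_c(F(R_g,n))=(n-1)!\;n^{\log g+o(1)}.
\]
\end{thm}

For comparison, $H^n_c(F(R_g,n))$ has dimension of order $(n-1)!\,n^{g-1}$. The exponent $\log g$ arises as follows. The cohomology splits by polynomial degree $m$, and the part of degree $m$ has Euler characteristic $g^m$ times a difference of two consecutive Stirling numbers. That difference changes sign near $m=\log n$, where $g^m=n^{\log g}$. The theorem says that the classes forced by these Euler characteristics already give the right exponent. To prove it one must show that the differential is close to injective in the much larger range $m>\log n$.

\subsection{Method}

We identify $H_c^{n-1}(F(R_g,n))$ with the common kernel of a family of differential operators indexed by Lie words in $g$ letters. The kernel is bounded by proving that it generates a much larger subspace inside a space of known size. There are three steps.
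\begin{itemize}
\item In \S\ref{sec:shadows} we prove an expansion inequality for operators indexed by associative words. It applies to arbitrary subspaces and has the correct threshold $m=\log n$.
\item In \S\ref{sec:lie} we pass from associative words to Lie words, by an induction along a chain of Lie subalgebras.
\item In \S\ref{sec:upper} we amplify the resulting small power saving. Lie words of widely separated degrees give savings that multiply, so any fixed power of $n$ can be reached.
\end{itemize}

\subsection{Relations to previous work}

The model we use is due to Petersen \cite{Pet20} and Gadish--Hainaut \cite{GH24}. Its relation to $\M_{2,n}$ is a theorem of Bibby, Chan, Gadish and Yun \cite{BCGY}, who also computed the weight $0$ cohomology for $n\leq11$. Powell \cite{Pow23,Pow25} studies the same complex as Lie algebra homology, and the role of inner automorphisms goes back to Powell--Vespa \cite{PV18}. Carter and Ward \cite{CW26} recently extended the subrepresentations of \cite{GH24} to weight $11$. Our lower bound is the Euler characteristic method of \cite[\S5.4]{GH24}, applied in a polynomial degree that grows with $n$; the change of sign near $\log n$ is already observed there. The upper bound is the main new result.

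Several tools are borrowed from other subjects. Proposition \ref{prop:assoc} is modelled on the local LYM inequality for shadows of set systems, and its proof uses Fox derivatives. Lemma \ref{lem:plunnecke} is Petridis's proof of Pl\"unnecke's inequality \cite{Pet12}, which Lecouvey \cite{Lec} adapted to vector spaces. The last step combines Flanders's idea of differentiating a kernel vector \cite{Fla62} with a form of the Dedekind--Mertens lemma.

\section{Preliminaries}

\subsection{A two-step complex}

Fix $g\geq2$ and let $W=\Q^g$, with basis $\omega_1,\dots,\omega_g$. Let $V_s$ be the span of letters $v_1,\dots,v_s$, and let $L_s\subseteq U_s$ be the free Lie and associative algebras on $V_s$. Write $\HH_1(n,m)$ and $\HH_0(n,m)$ for the kernel and cokernel of the adjoint action
\begin{equation}\label{eq:complex}
V_n\otimes\Sym^m(L_n\otimes W)\longrightarrow\Sym^m(L_n\otimes W),
\end{equation}
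restricted to the part in which every letter occurs once. These are the multilinear parts of $H_*(L_n;\Sym^m(L_n\otimes W))$. We use two known facts.

\begin{prop}[{\cite[Corollary 8.8]{Pet20}, \cite[\S4.1]{GH24}; \cite[Theorem 3.2]{BCGY}}]\label{prop:known}\leavevmode
\begin{enumerate}
\item The associated graded of $H_c^{n-i}(F(R_g,n))$ for the collision filtration is $\sgn_n\otimes\bigoplus_m\HH_i(n,m)$, as a representation of $\SG_n\times\GL_g(\mathbb Z)$. Here $W=H^1(R_g)$.
\item There is an $\SG_n$-equivariant isomorphism
\[
\gr_0^WH_c^{3+*}(\M_{2,n})\cong\big(H_c^*(F(R_2,n))\otimes\sgn_3\big)^{\SG_2\times\SG_3},
\]
where $\SG_2\times\SG_3\subset\Out(F_2)$ acts on $W$ by $\sgn_2\otimes\operatorname{std}_3$.
\end{enumerate}
\end{prop}

In \cite{GH24} the first fact is stated for the Chevalley--Eilenberg complex of $H^*(R_g)$ tensored with the suspended Lie operad. After a sign twist this is the multilinear part of $\Lambda^*L_n\otimes\Sym(L_n\otimes W)$, which reduces to \eqref{eq:complex} because $L_n$ is free.

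\subsection{Inner derivations}

Let $x_1,\dots,x_g$ be the basis of $W^*$ dual to the $\omega_j$. Let $\f\subseteq A$ be the free Lie and associative algebras on the $x_j$, and $A^+$ the augmentation ideal. Fix $r$ and put $L=L_r$, $U=U_r$. Duals are graded duals.

The ring $\cO$ of polynomial functions on $L\otimes W=L^g$ acts on $\Sym(L\otimes W)$ by differentiation. For $w\in A$ and $f\in U^*$ let $\langle f,w\rangle\in\cO$ be the function
\[
(l_1,\dots,l_g)\longmapsto f(w(l_1,\dots,l_g)).
\]
For $u\in\f$ define an operator on $\Sym(L\otimes W)$ by
\[
\Delta_u=\sum_{j=1}^g\sum_z\,(z\otimes\omega_j)\,\langle z^*,[u,x_j]\rangle,
\]
where $z$ runs over a homogeneous basis of $L$. Up to sign this is the action of the inner derivation $\operatorname{ad}u$ on distributions on $\Hom_{\mathrm{Lie}}(\f,L)$ supported at $0$. Hence $[\Delta_u,\Delta_{u'}]=\pm\Delta_{[u,u']}$, and $\Delta_u$ is natural in $L$. Let $I(N)$ be the common kernel of all $\Delta_u$ on the multilinear part of $\Sym(L_N\otimes W)$.

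\begin{lem}\label{lem:inner}
For $N\geq1$ we have $\bigoplus_m\HH_1(N+1,m)\cong I(N)$ and $\dim I(N+1)\geq N\dim I(N)$.
\end{lem}

\begin{proof}
Put $n=N+1$. The part of $L_n$ linear in $v_n$ is the free $U_N$-module on $v_n$. So the part of $\Sym(L_n\otimes W)$ linear in $v_n$ is also free, with coinvariants $W\otimes\Sym(L_N\otimes W)$. It follows that a cycle $\sum_iv_i\otimes\xi_i$ is determined by $\xi_n$, and that $\xi$ occurs as $\xi_n$ exactly when $v_n\cdot\xi$ vanishes in the coinvariants. The class of $v_n\cdot\xi$ is
\[
\sum_j\omega_j\otimes\sum_z z\cdot\frac{\partial\xi}{\partial(z\otimes\omega_j)}=\sum_j\omega_j\otimes\Delta_{x_j}\xi .
\]
The $x_j$ generate $\f$, which proves the first claim.

The substitutions $v_i\mapsto[v_i,v_n]$, $i\leq N$, define a map $I(N)^{\oplus N}\to I(N+1)$. To see that it is injective, consider the factor containing $v_n$. Suppose $l_i$ are multilinear in a common set of letters and their substitutions sum to zero. Fix a word in these letters and insert $v_n$ into its successive gaps. The coefficients of the resulting words show, one letter at a time, that the fixed word has coefficient zero in every $l_i$.
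\end{proof}

\subsection{Mass, windows and modules}

Until the end of \S\ref{sec:upper} fix $0<\epsilon<1/4$ and put
\[
t=1-\epsilon,\qquad\theta=1+\epsilon,\qquad\eta=\epsilon/5,\qquad P=\lceil1/\epsilon\rceil,\qquad C=3g.
\]
Let $0<q\leq1/(r+1)$. \emph{All constants below are independent of $r$ and $q$.}

Our spaces are bigraded by \emph{length} and \emph{order}. Length counts letters $v_i$. The space $W$ has order $1$, the spaces $L,U$ have order $0$, and the dual of a subspace of $A$ in degree $c$ has order $c$. The \emph{mass} of a bigraded space is
\[
|X|=\sum_{i,k}q^i\,t^k\dim X_{\text{length }i,\ \text{order }k}.
\]
It is additive in exact sequences and multiplicative in tensor products. Subspaces are always taken bigraded. Put $d_s=q|U_{s-1}|=q/(1-(s-1)q)\leq1/2$.

\begin{defi}
A \emph{window} is an interval of integers $(s_0,s]\subseteq(0,r]$. Its \emph{width} is $\sum_{s_0<i\leq s}d_i$. Let $E(s_0,s]\subseteq\Sym(L\otimes W)$ be the span of the products $\prod_i(z_i\otimes\omega_{j_i})$ in which no letter is repeated and each $z_i$ is a Lie monomial whose largest letter lies in the window.

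A \emph{module} over $(s_0,s]$ is an $\cO$-stable subspace $K=\bigoplus_mK_m$ of $E(s_0,s]\otimes B$. Here $B$ is any bigraded space of finite mass, and $m$ counts the factors in $E(s_0,s]$.
\end{defi}

The Lie elements linear in $v_s$ with all other letters smaller have mass $d_s$. So for a window of width $\ell$,
\begin{equation}\label{eq:poisson}
|E(s_0,s]_m|\leq(g\ell)^m/m!,
\end{equation}
and this holds even with $t$ replaced by $1$. The sum of the right side over $m>C\ell$ is $o(1)$ as $\ell\to\infty$.

Symmetrization identifies the coalgebras $\Sym(L_s)$ and $U_s$. We write $U_s^{(b)}$ for the image of $\Sym^b(L_s)$, call $b$ the \emph{PBW degree}, and write $*$ for the commutative product transported to $U_s$. If $Y$ is a subspace of a space with an additional grading, $\gr Y$ is the span of the top components of elements of $Y$. It has the same bigraded dimensions as $Y$. Unless stated otherwise, the grading is the PBW degree of the last tensor factor. For $Y\subseteq X\otimes U_s$, the \emph{support} $\supp Y$ is the smallest $X'\subseteq X$ with $Y\subseteq X'\otimes U_s$.

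\section{Shadows}\label{sec:shadows}

\subsection{Definition and first properties}

\begin{defi}
Let $\cC\subseteq A$ be a graded subspace and $K\subseteq E(s_0,s]\otimes B$. The \emph{$\cC$-shadow} of $K$ is the subspace of $\cC^*\otimes E(s_0,s]\otimes B$ spanned by the maps
\[
w\longmapsto\langle f,w\rangle\,\xi\qquad(f\in U^*,\ \xi\in K).
\]
Its mass is denoted $\sigma_\cC(K)$.
\end{defi}

The number $\sigma_\cC(K)$ is monotone and subadditive in $\cC$, and $\sigma_{\Q}(K)=|K|$. If $X\subseteq B'\otimes K$, then $\sigma_\cC(X)\leq|B'|\,\sigma_\cC(K)$. Passing to top components for a grading of $B$ does not increase it. For a module $K$ and $w\in A$ of degree $c$,
\begin{equation}\label{eq:submult}
\sigma_{w\cC}(K_m),\ \sigma_{[w,\cC]}(K_m)\ \leq\ t^c\,\sigma_\cC(K_{m-c}).
\end{equation}
Indeed, $\langle f,ww'\rangle=\sum\langle f',w\rangle\langle f'',w'\rangle$ and $\langle f',w\rangle K_m\subseteq K_{m-c}$. In particular $\sigma_\cC(K)\leq|K|\dim\cC$.

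The space $E(s_0,s]\otimes B\otimes U_s$ is a right $A$-module by
\[
(\xi\otimes h)\,w=\sum_{h'}\langle h'^*,w\rangle\xi\otimes hh',
\]
where $h'$ runs over words. Define $y*w$ by the same formula with $h*h'$ in place of $hh'$. For $u\in\f$ and $y$ of PBW degree $b$, the element $yu$ has PBW degree at most $b+1$, and its component of degree $b+1$ is $y*u$. We write $Y\cC$ for the space of maps $w\mapsto yw$ on $\cC$ with $y\in Y$, and similarly $Y*\cC$. Give $A$ the coproduct for which $\f$ is primitive.

\begin{lem}[\textbf{Supports control shadows}]\label{lem:key}
Let $\cC\subseteq A$ be a graded subcoalgebra containing $1$, and let $Y\subseteq E(s_0,s]\otimes B\otimes U_s$. Then
\[
\sigma_\cC(\gr Y)\leq|\supp(Y\cC)|\,|U_s|\qquad\text{and}\qquad\sigma_\cC(\gr Y)\leq|\supp(Y*\cC)|\,|U_s|.
\]
\end{lem}

\begin{proof}
Both products make $U_s$ a bialgebra, and the proof is the same for each. The ring $\cC^*\otimes\cO$ is commutative. Evaluation of words at Lie elements is a map of coalgebras, so $\mathbf R=\sum_h\langle h^*,-\rangle\otimes h$ is a group-like element of $U_s$ over this ring. Let $\Psi$ be right multiplication by $\mathbf R$ on $\cC^*\otimes E(s_0,s]\otimes B\otimes U_s$. It is unipotent, preserves the bigrading, and sends $1\otimes Y$ to $Y\cC$.

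For $f\in U_s^*$ let $D_f$ be the operator $h\mapsto\sum h_{(1)}f(h_{(2)})$ on $U_s$. The span of all $D_f\Psi Y$ lies in $\supp(Y\cC)\otimes U_s$. Write $f(hh')=\sum f'(h)f''(h')$. Since $\mathbf R$ is group-like,
\[
\Psi^{-1}D_f\Psi=\sum D_{f'}\,f''(\mathbf R)=f(\mathbf R)+\text{terms lowering the PBW degree}.
\]
So the top components of the span of the $\Psi^{-1}D_f\Psi Y$ include every $f(\mathbf R)\gr Y$. These span the shadow of $\gr Y$.
\end{proof}

\subsection{Removing the largest letter}

Let $K=\bigoplus K_m\subseteq E(s_0,s]\otimes B$ with $s>s_0$. Put $U'=U_{s-1}$ and $K'=K\cap(E(s_0,s-1]\otimes B)$. For $\xi\in K$ define
\[
\phi_\xi(w)=\sum_{h}\langle(v_sh)^*,w\rangle\,\xi\otimes h\qquad(w\in A^+),
\]
where $h$ runs over the words of $U'$. Then $\phi_\xi(ww')=\phi_\xi(w)w'$, and so
\begin{equation}\label{eq:cocycle}
\phi_\xi([u,u'])=\phi_\xi(u)u'-\phi_\xi(u')u .
\end{equation}
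Let $T$ be the space of all $\phi_\xi$. Evaluation on the $x_j$ embeds it in $W\otimes E(s_0,s-1]\otimes B\otimes U'$. If $K$ is a module, then $K'$ and $T$ are modules over $(s_0,s-1]$, and $T\subseteq W\otimes K'\otimes U'$.

A Lie element linear in $v_s$ is determined by its words beginning with $v_s$. So $\xi\mapsto\phi_\xi$ has kernel $K'$. This map lowers length by one, preserves order, and commutes with $\langle f,w\rangle$ whenever $f$ does not involve $v_s$. Therefore
\begin{equation}\label{eq:split}
|K_m|=|K'_m|+q|T_{m-1}|,\qquad\sigma_\cC(K)\geq\sigma_\cC(K')+q\,\sigma_\cC(T).
\end{equation}
Directly from the definitions, for $\cC\subseteq A^+$,
\begin{equation}\label{eq:supp}
\big|\supp\{\phi|_\cC:\phi\in T\}\big|\leq\sigma_\cC(K).
\end{equation}
The same bound holds after pulling back along a degree-preserving linear map into $\cC$.

\subsection{Expansion for associative words}

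Write $(m)_c=m(m-1)\cdots(m-c+1)$.

\begin{prop}\label{prop:assoc}
Let $K=\bigoplus K_m\subseteq E(s_0,s]\otimes B$, where the window has width $\ell$. For every $c\geq0$,
\[
\sum_m(m)_c\,|K_m|\leq\ell^c\,\sigma_{A_{\leq c}}(K).
\]
\end{prop}

\begin{proof}
The cases $c=0$ and $s=s_0$ are trivial. We induct on $s$. Put $\sigma=\sigma_{A_{\leq c}}(K)$ and $\ell'=\ell-d_s$. By \eqref{eq:split} the left side equals
\[
\sum_m(m)_c\big(|K'_m|+q|T_m|\big)+cq\sum_m(m)_{c-1}|T_m|.
\]
The first sum is at most $\ell'^c\sigma$, by induction and \eqref{eq:split}. Lemma \ref{lem:key} and \eqref{eq:supp} give $\sigma_{A_{\leq c-1}}(\gr T)\leq\sigma|U'|$. So induction for $\gr T$ bounds the second term by $c\,d_s\ell'^{c-1}\sigma$. Finally $\ell'^c+c\,d_s\ell'^{c-1}\leq\ell^c$.
\end{proof}

\begin{cor}\label{cor:kernel}
For every $a_0\geq1$ there is $a\geq a_0$ with the following property. Let $X$ be a module over a window $(s_0,s]$ of width $\ell$. Let $S\subseteq X\otimes U_s$ be the common kernel of the maps $y\mapsto y*u$, for $u\in\f$ of degree in $[a_0,a]$. Then for $1\leq\lambda\leq1/t$,
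\[
\sum_{m\geq\theta\ell+a}\lambda^m|S_m|\leq\frac\eta g\,|U_s|\sum_m\lambda^m|X_m|.
\]
\end{cor}

\begin{proof}
The subcoalgebra $\cC=U(\f_{\geq a_0})_{\leq a}$ is spanned by $1$ and symmetrized products of the given $u$. So $S*\cC=1\otimes S$. Also $S=\gr S$, and Lemma \ref{lem:key} gives $\sigma_\cC(S_m)\leq|X_m||U_s|$. By the PBW theorem $A_{\leq a}\subseteq\sum_ww\cC$, where $w$ runs over the ordered monomials of degree at most $a$ in a basis of $\f_{<a_0}$. For $m\geq\theta\ell+a$, Proposition \ref{prop:assoc} and \eqref{eq:submult} give
\[
\theta^a|S_m|\leq\sigma_{A_{\leq a}}(S_m)\leq|U_s|\sum_wt^{\deg w}|X_{m-\deg w}|.
\]
Multiply by $\lambda^m$ and sum. The number of $w$ is polynomial in $a$, so it is below $\theta^a\eta/g$ for large $a$.
\end{proof}

\section{Shadows of Lie words}\label{sec:lie}

The operators $\Delta_u$ involve only Lie words. Moreover, in \S\ref{sec:upper} we will be able to use only a small proportion of the functionals $f$. This section proves expansion under both restrictions.

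\subsection{A thin space of functionals}

For $f\in U_{s-1}^*$ let $v_sf\in U^*$ send $v_sh$ to $f(h)$ for $h\in U_{s-1}$, and all other words to zero. Define
\[
Z^*=\bigoplus_{s}\ \bigoplus_{P\mid b}\ v_s\big(U_{s-1}^{(b)}\big)^*.
\]
Let $Z\subseteq L$ be spanned by the images of $v_s$ under the right adjoint action of $U_{s-1}^{(b)}$, for all $s$ and $P\mid b$. The pairing of $Z$ with $Z^*$ is perfect. Thus $L=Z\oplus L^\circ$, where $L^\circ$ is the annihilator of $Z^*$. All these spaces are multigraded by the letters.

\begin{lem}\label{lem:thin}
If $(0,r]$ has width $\ell$, then $|Z|\leq\epsilon\ell+O(1)$.
\end{lem}

\begin{proof}
For a root of unity $\mu$ we have $\sum_b\mu^b|U_s^{(b)}|=\prod_z(1-\mu q^{\operatorname{length}z})^{-1}$, the product being over a basis of $L_s$. Taking logarithms shows that its modulus is at most $|U_s|\exp(-(1-\operatorname{Re}\mu)|L_s|)$, and that $2|L_s|\geq\log|U_s|\geq d_1+\dots+d_s$. Averaging over $\mu^P=1$ gives
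\[
|Z|\leq\sum_sd_s\big(P^{-1}+e^{-c(d_1+\dots+d_{s-1})}\big)
\]
for some $c=c(P)>0$. The claim follows.
\end{proof}

Let $\sigma^Z_\cC$ be the mass of the shadow formed using only $f\in Z^*$. Given $\ell$, call a set $\cD$ of positive integers \emph{$\delta$-dense} if every interval of length $\delta\ell$ in $[0,\infty)$ contains at least $1/\delta$ consecutive integers belonging to $\cD$. Put
\[
\Gamma(K)=|K|+\sum_{c\in\cD}\sigma^Z_{\f_c}(K).
\]

\begin{thm}[\textbf{Expansion for Lie words}]\label{thm:lie}
There are $\delta>0$ and $\ell_0$ such that the following holds. Let $K$ be a module over a window of width $\ell\geq\ell_0$, with $K_m=0$ for $m>C\ell$. Then for every $\delta$-dense $\cD$,
\[
\sum_{m\geq(1+2\epsilon)\ell}|K_m|\leq e^{-\delta\ell}\,\Gamma(K).
\]
\end{thm}

The proof compares two situations for a Lie subalgebra $\fa\subseteq\f$. If few elements of $T$ vanish on $\fa$, the induction of Proposition \ref{prop:assoc} works inside $U(\fa)$. If $\phi\in T$ does vanish on $\fa$, then \eqref{eq:cocycle} gives
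\begin{equation}\label{eq:bracket}
\phi([\dots[[y,u_1],u_2],\dots,u_k])=\phi(y)\,u_1u_2\cdots u_k\qquad(y\in\f,\ u_i\in\fa),
\end{equation}
which turns associative words into Lie words. We shrink $\fa$ one generator at a time, so that both observations can be used.

\subsection{Reduction to five implications}

Choose $a_0$ with $t^{a_0/2}\leq\eta$, and then $a$ as in Corollary \ref{cor:kernel}. Let $e_1,\dots,e_\nu$ be a homogeneous basis of the part of $\f$ in degrees $[a_0,a+1]$. Let $\fa_i$ be the Lie subalgebra generated by $e_1,\dots,e_i$, with graded pieces $\fa_{i,c}$. Put
\[
T^i=\{\phi\in T:\phi(e_1)=\dots=\phi(e_i)=0\}.
\]
By \eqref{eq:cocycle}, elements of $T^i$ vanish on $\fa_i$. Note that $\fa_0=0$ and $T^0=T$.

Fix a window $(s_0,s_1]$ of width $\ell$. In the rest of this section a module is a module over some $(s_0,s]$ with $s\leq s_1$, vanishing for $m>C\ell$. Let $\ell_s$ be the width of $(s_0,s]$, and set
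\[
|K|_\lambda=\sum_m\lambda^m|K_m|,\qquad\|K\|_{\kappa,\lambda}=\sum_{m\geq\theta\ell_s+\kappa\ell}\lambda^m|K_m|.
\]
We use two further functionals, both increasing in $\kappa$:
\[
\Lambda_j(K)=\sum_{c\leq\kappa\ell}\sigma_{\fa_{j,c}}(K),\qquad\Sigma_i(K)=\sigma_{U(\fa_i)_{\leq\kappa\ell}}(K).
\]
Let $G$ stand for $\Gamma$ plus some of these. As with any shadow, $G(K)\geq G(K')+qG(T)$, and $G(X)\leq|B'|G(K)$ for $X\subseteq B'\otimes K$. Consider the inequalities
\begin{align*}
\rL(G):&\qquad\|K\|_{\kappa,\lambda}\leq e^{-\delta\ell}G(K),\\
\rN(i,G,\alpha):&\qquad\|T^i\|_{\kappa,\lambda}\leq\big(\alpha|K'|_\lambda+e^{-\delta\ell}G(K)\big)|U'|.
\end{align*}
We say that one of them \emph{holds} if for every $\kappa>0$ there are $\delta>0$ and $\ell_0$ such that it is true for all $\ell\geq\ell_0$, all $\lambda\in[1,e^\delta]$, all $\delta$-dense $\cD$ and all modules $K$.

One may always decrease $\delta$, so we assume $e^\delta\leq t^{-1/2}$ and $1/\delta\geq a+1$. Decreasing $\delta$ absorbs factors polynomial in $\ell$ into $e^{-\delta\ell}$. It also absorbs $\lambda^m\leq\lambda^{C\ell}$, so a bound by $e^{-\delta\ell}G(K)$ need only be proved for $\lambda=1$.

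\begin{lem}\label{lem:rules}\leavevmode
\begin{enumerate}
\item[(a)] $\rN(\nu,\Gamma,\eta)$ holds.
\item[(b)] $\rN(i,G,\alpha)$ implies $\rN(i-1,G,\alpha+\eta)$.
\item[(c)] $\rN(i,G,3\eta)$ implies $\rL(G+\Sigma_i)$.
\item[(d)] Let $G=\Gamma+\Lambda_j$ and $i\leq j$. Then $\rN(j,G,\alpha)$ and $\rL(G+\Sigma_i)$ imply $\rN(i,G,\alpha)$.
\item[(e)] $\rL(\Gamma+\Lambda_j)$ implies $\rN(j,\Gamma,0)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:lie}]
We prove $\rN(j,\Gamma,\eta)$ by descending induction on $j$, starting from (a). Assume it for $j+1$ and put $G=\Gamma+\Lambda_j$. By (b), $\rN(j,G,2\eta)$ holds. If $\rN(i,G,2\eta)$ holds with $1\leq i\leq j$, then (b) and (c) give $\rL(G+\Sigma_{i-1})$, and (d) gives $\rN(i-1,G,2\eta)$. So $\rN(0,G,2\eta)$ holds. Since $\Sigma_0(K)=|K|\leq\Gamma(K)$, part (c) gives $\rL(G)$, and (e) completes the induction step.

Applying (c) to $\rN(0,\Gamma,\eta)$ now gives $\rL(\Gamma)$. Take $s=s_1$, $\kappa=\epsilon$ and $\lambda=1$.
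\end{proof}

\subsection{Proof of the implications}

For a submodule $T_0\subseteq T$, let $Y$ be the space of tuples $(\phi(e_k))_{k\leq i}$ with $\phi\in T_0$, the $k$-th slot having order $\deg e_k$. Take top components for the PBW degree and then for $\deg e_k$. We call the resulting module $\operatorname{res}_iT_0$. It has the same mass as $T_0/(T_0\cap T^i)$, and the number of factors has dropped by between $0$ and $a$. It lies in $i$ copies of $K'\otimes U'$, so
\begin{equation}\label{eq:res}
G(\operatorname{res}_iT_0)\leq\nu\,G(K)|U'|.
\end{equation}

\begin{proof}[Proof of (a)]
Let $\phi\in T^\nu$ and let $u\in\f$ have degree in $[a_0,a]$. Then $\phi(x_j)u=\phi([x_j,u])=0$. So $\gr T^\nu\subseteq W\otimes S$, with $S$ as in Corollary \ref{cor:kernel} for $X=K'$. That corollary applies once $\kappa\ell\geq a$.
\end{proof}

\begin{proof}[Proof of (b)]
Evaluation at $e_i$ embeds $T^{i-1}/T^i$ in $K'\otimes U'$. It lowers the order by $\deg e_i$ and the number of factors by $\deg e_i-1$. Hence
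\[
|T^{i-1}/T^i|_\lambda\leq(t\lambda)^{a_0}|K'|_\lambda|U'|\leq\eta|K'|_\lambda|U'|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (c)]
Fix $\kappa$ and take $\delta$ from the hypothesis for $\kappa/2$. Let $\cC_c$ be the subcoalgebra spanned by products of at most $c$ of $e_1,\dots,e_i$. We claim that for fixed $\lambda>1$ close enough to $1$, every module $K$ over $(s_0,s]$ satisfies
\begin{equation}\label{eq:claim}
|K|_\lambda\leq\alpha_s\,\sigma_{\cC_c}(K)+\beta_{s,c}\,G(K)
\end{equation}
for all $c\geq0$, where
\[
\alpha_s=\frac g\eta\,\lambda^{\theta\ell_s+\kappa\ell/2},\qquad\beta_{s,c}=\big(e^{-\delta\ell}+2^{-c}\lambda^{C\ell}\big)\lambda^{(2\nu+3)\ell_s}.
\]
This is trivial for $s=s_0$ or $c=0$. For the induction on $s$, abbreviate $x=\alpha_{s-1}\sigma_{\cC_c}(K)$ and $y=\beta_{s-1,c}G(K)$. By induction and \eqref{eq:split},
\[
|K'|_\lambda+q|T|_\lambda\leq x+y.
\]
The part of $T$ with fewer than $\theta\ell_{s-1}+\kappa\ell/2$ factors contributes at most $\eta x|U'|$ to $|T|_\lambda$, because $|T|\leq g|K||U'|$. Together with the hypothesis this gives
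\[
|T^i|_\lambda\leq(4\eta x+2y)|U'|.
\]
Since $e_k\cC_{c-1}\subseteq\cC_c$, Lemma \ref{lem:key} and \eqref{eq:supp} give $\sigma_{\cC_{c-1}}(\operatorname{res}_iT)\leq\sigma_{\cC_c}(K)|U'|$. Apply the induction hypothesis to $\operatorname{res}_iT$ and $c-1$. Using \eqref{eq:res} and $\beta_{s-1,c-1}\leq2\beta_{s-1,c}$, we get
\[
|T/T^i|_\lambda\leq\lambda^a(x+2\nu y)|U'|.
\]
Now $|K|_\lambda=|K'|_\lambda+q|T|_\lambda+(\lambda-1)q|T|_\lambda$, so
\[
|K|_\lambda\leq\big(1+(\lambda-1)(\lambda^a+4\eta)d_s\big)x+\big(1+(\lambda-1)(2\nu\lambda^a+2)d_s\big)y.
\]
Because $1+4\eta<\theta$, the two coefficients are at most $\lambda^{\theta d_s}$ and $\lambda^{(2\nu+3)d_s}$ when $\lambda$ is close to $1$. This proves \eqref{eq:claim}.

Take $c=\lfloor\kappa\ell/(a+1)\rfloor$, so that $\sigma_{\cC_c}\leq\Sigma_i$. If $\lambda$ is close enough to $1$, then $\beta_{s,c}\leq1$ for large $\ell$. Hence
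\[
\|K\|_{\kappa,1}\leq\lambda^{-\theta\ell_s-\kappa\ell}|K|_\lambda\leq\frac g\eta\,\lambda^{-\kappa\ell/2}\,(G+\Sigma_i)(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (d)]
Let $X=\operatorname{res}_jT^i$ and $\cC=U(\fa_i)_{\leq\kappa\ell/2}$. For $\phi\in T^i$, $k\leq j$ and $w\in\cC$, formula \eqref{eq:bracket} expresses $\phi(e_k)w$ as the value of $\phi$ on an element of $\fa_j$. This element has degree at most $\kappa\ell$ when $\ell$ is large. Lemma \ref{lem:key} and \eqref{eq:supp} therefore give $\sigma_\cC(X)\leq\Lambda_j(K)|U'|$. By \eqref{eq:res} and $\rL(G+\Sigma_i)$ for $\kappa/2$,
\[
\|T^i/T^j\|_{\kappa,1}\leq\|X\|_{\kappa/2,1}\leq(\nu+1)e^{-\delta\ell}G(K)|U'|.
\]
Add the assumed bound for $T^j$.
\end{proof}

\begin{proof}[Proof of (e)]
Fix $\kappa$ and put $\kappa_P=\kappa/P$. Given $\kappa_k$, let $\delta_k$ be the constant that the hypothesis provides for it, and choose $0<\kappa_{k-1}\leq\kappa_k$ with $P\kappa_{k-1}\log g\leq\delta_k/2$. Let $\delta$ be small compared with $\delta_1,\dots,\delta_P$.

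For $1\leq p\leq P$, let $Y$ be the part of $\gr T^j$ in PBW degrees congruent to $-p$ modulo $P$. It suffices to bound each $\|Y\|_{\kappa,1}$. For $\mathbf c=(c_1,\dots,c_k)$ with $0\leq k\leq p$ and $c_i\leq\kappa_i\ell$, put $|\mathbf c|=\sum c_i$ and
\[
Y_{\mathbf c}=Y*\fa_{j,c_1}*\cdots*\fa_{j,c_k}.
\]
This is a module graded by PBW degree. It lies in $B_{\mathbf c}\otimes K'\otimes U'$ for a space with $|B_{\mathbf c}|\leq g^{1+|\mathbf c|}$.

Suppose $\phi\in T^j$ has top component $\bar\phi$ in PBW degree $b\equiv-p$, and let $u_1,\dots,u_p\in\fa_j$. By \eqref{eq:bracket}, the element $\bar\phi(x_i)*u_1*\cdots*u_p$ is the component in PBW degree $b+p$ of $\phi([\dots[x_i,u_1],\dots,u_p])$. As $P\mid b+p$, its coefficients are computed by functionals in $Z^*$. Hence
\begin{equation}\label{eq:inZ}
|\supp Y_{\mathbf c}|\leq\Gamma(K)\qquad\text{if $k=p$ and $1+|\mathbf c|\in\cD$.}
\end{equation}

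For $k<p-1$, let $S_{\mathbf c}\subseteq Y_{\mathbf c}$ be the common kernel of the maps $y\mapsto y*u$ with $u\in\fa_j$ of degree at most $\kappa_{k+1}\ell$. Then $Y_{\mathbf c}/S_{\mathbf c}$ embeds in $\bigoplus_cY_{(\mathbf c,c)}$. For $k=p-1$ put $S_{\mathbf c}=Y_{\mathbf c}$. Since $\sum\kappa_i\leq\kappa$,
\begin{equation}\label{eq:pieces}
\|Y\|_{\kappa,1}\leq\sum_{k<p}\ \sum_{\mathbf c=(c_1,\dots,c_k)}\|S_{\mathbf c}\|_{\kappa_{k+1},1}.
\end{equation}
The number of terms is polynomial in $\ell$.

Fix one term and put $Q=g^{1+|\mathbf c|}\Gamma(K)|U'|$, so that $|S_{\mathbf c}|\leq\Gamma(S_{\mathbf c})\leq Q$. Write $\sigma(c)=\sigma_{\fa_{j,c}}(S_{\mathbf c})$ for $c\leq\kappa_{k+1}\ell$. If $1+|\mathbf c|+c\in\cD$, then $|\supp(S_{\mathbf c}*\fa_{j,c})|\leq\Gamma(K)$: this space is zero for $k<p-1$, and \eqref{eq:inZ} applies for $k=p-1$. Lemma \ref{lem:key} for the subcoalgebra $\Q\oplus\fa_{j,c}$ then gives $\sigma(c)\leq2Q$.

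For the other degrees we use \eqref{eq:submult}. It gives $\sigma(c)\leq\nu Q$ for $c\leq a+1$, and
\[
\sigma(c)\leq\sum_{i\leq j}\sigma(c-\deg e_i)\qquad\text{for }c>a+1.
\]
Each step lowers $c$ by between $1$ and $a+1$, so it cannot skip $a+1$ consecutive integers. As $\cD$ is $\delta$-dense, every branch of the recursion reaches a degree already treated within $\delta\ell+1$ steps. Thus $\sigma(c)\leq2\nu^{\delta\ell+2}Q$ for all $c\leq\kappa_{k+1}\ell$. The hypothesis for $\kappa_{k+1}$ now gives
\[
\|S_{\mathbf c}\|_{\kappa_{k+1},1}\leq O(\ell)\,e^{-\delta_{k+1}\ell}\,\nu^{\delta\ell}g^{|\mathbf c|}\,\Gamma(K)|U'|.
\]
By the choice of the $\kappa_i$ we have $g^{|\mathbf c|}\leq e^{\delta_{k+1}\ell/2}$. For small $\delta$ the claim follows from \eqref{eq:pieces}.
\end{proof}

\section{The upper bound}\label{sec:upper}

From now on $E=E(0,r]$, and $\ell$ is the width of $(0,r]$. Let $B=\Sym(Z\otimes W)$, regraded to have order $0$. By Lemma \ref{lem:thin},
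\begin{equation}\label{eq:B}
|B|\leq e^{2g|Z|}=O(e^{2g\epsilon\ell}).
\end{equation}

\subsection{Products of shadows}

For an integer $k\geq1$ put $\fu=\f_{\leq2C\ell/k}$. In this section the dual of $\f_c\subseteq\fu$ is given order $c+1$. For $\zeta=(\zeta_1,\dots,\zeta_g)\in(Z\otimes W)^*$ define
\[
\Theta(\zeta)=\Big(u\mapsto\sum_j\langle\zeta_j,[u,x_j]\rangle\Big)\in\fu^*\otimes\cO .
\]
These operators preserve order. Let $\cA$ be their span, let $\cA^i$ be its powers in the commutative ring $\Sym(\fu^*)\otimes\cO$, and put $\cB=\bigoplus_{i\leq k}\cA^i$. For a module $X\subseteq E\otimes B$ we obtain $\cB X\subseteq\Sym(\fu^*)\otimes X$. We write $\cB^{\otimes M}X$ for the $M$-fold iterate, with a new copy of $\Sym(\fu^*)$ at each step.

\begin{lem}[\textbf{Pl\"unnecke's inequality}, after \cite{Pet12}]\label{lem:plunnecke}
Let $X\subseteq E\otimes B$ be a nonzero finite-dimensional module and put $H=|\cB X|/|X|$. There is a submodule $X'$ with $|X'|\geq|X|/2$ and $|\cB^{\otimes M}X'|\leq(2H)^M|X'|$ for all $M$.
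\end{lem}

\begin{proof}
Choose $X'$ maximizing $2H|X'|-|\cB X'|$. Comparison with $X$ gives $|X'|\geq|X|/2$. For a submodule $X''\subseteq X'$ we have $|\cB X'/\cB X''|\leq2H|X'/X''|$.

Let $c_1,c_2,\dots$ be homogeneous operators spanning $\cB^{\otimes(M-1)}$, where $c_i$ lowers length by $n_i$. Only finitely many are needed. Let $X_i$ be the submodule of $\xi\in X'$ with $c_i\xi\in\sum_{j<i}c_jX'$. Then $|\cB^{\otimes(M-1)}X'|=\sum_iq^{-n_i}|X'/X_i|$. The operators commute, so $c_i\cB X_i\subseteq\sum_{j<i}c_j\cB X'$. Therefore
\[
|\cB^{\otimes M}X'|\leq\sum_iq^{-n_i}|\cB X'/\cB X_i|\leq2H\,|\cB^{\otimes(M-1)}X'|.\qedhere
\]
\end{proof}

The point of the next statement is that $\gamma$ does not depend on $k$, although the Lie words in $\fu$ become shorter as $k$ grows.

\begin{prop}\label{prop:products}
There is $\gamma>0$ such that, for every $k$ and all sufficiently large $\ell$, every finite-dimensional module $X\subseteq E\otimes B$ with
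\begin{equation}\label{eq:big}
|X|\geq\big(e^{1+\epsilon}g^{1+2\epsilon}\big)^\ell\,|B|
\end{equation}
satisfies $|\cB X|\geq e^{\gamma\ell}|X|$.
\end{prop}

\begin{proof}
Take $H$ and $X'$ from Lemma \ref{lem:plunnecke}. Cut $(0,r]$ into consecutive windows numbered $p=1,\dots,k$, of widths $\ell^{(p)}=\ell/k+O(1)$. Give a factor the \emph{weight} $(r+1)^p$ if its largest letter lies in window $p$. Let $\bar X$ be the span of the lowest weight components of elements of $X'$. It is a module of mass $|X'|$, graded by the vector $\mathbf m=(m_1,\dots,m_k)$ counting factors in each window.

\emph{Many windows are above the threshold.} By \eqref{eq:poisson} the part with more than $C\ell$ factors is negligible. So some $\mathbf m$ satisfies
\[
\ell^{-O(1)}|X|\leq|\bar X_{\mathbf m}|\leq|B|\exp\sum_p\ell^{(p)}\psi\big(m_p/\ell^{(p)}\big),\qquad\psi(y)=y\log(eg/y).
\]
Call $p$ \emph{good} if $1+2\epsilon\leq m_p/\ell^{(p)}\leq C$. We always have $\psi\leq g$, and $\psi\leq1+(1+2\epsilon)\log g$ at the other windows. By \eqref{eq:big}, the good windows have total width at least $\epsilon\ell/(2g)$.

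\emph{Expansion in each good window.} Take $\delta$ from Theorem \ref{thm:lie}. Put $h=\lceil1/\delta\rceil+1$ and $Q=\lfloor\delta\ell/(3k)\rfloor$. Let $\cD_p$ consist of the positive integers whose residue modulo $Q$ lies in $[ph,(p+1)h)$. For large $\ell$ it is $\delta$-dense with respect to $\ell^{(p)}$.

Let $\cA_{p,c,j}$ be the space of operators $u\mapsto\langle z,[u,x_j]\rangle$ on $\f_{c-1}$, for $z\in Z^*$, \emph{acting only on the factors in window $p$}. Only functionals $z=v_sf$ with $s$ in window $p$ contribute. Since $\f_c=\sum_j[\f_{c-1},x_j]$ for $c\geq2$, Theorem \ref{thm:lie} has the following consequence. If $K$ is a module over a good window $p$ with at most $m_p$ factors, then
\[
|\cA_pK|\geq\ell^{-O(1)}e^{\delta\ell^{(p)}}|K_{m_p}|,
\]
where $\cA_p$ is either $\Q$ or some $\cA_{p,c_p,j_p}$ with $c_p\in\cD_p$ and $c_p\leq C\ell^{(p)}$.

List the good windows as $p_1,p_2,\dots$. Let $X^{(i)}$ be the sum of the $\bar X_{\mathbf m'}$ with $m'_p\leq m_p$ for $p\in\{p_1,\dots,p_i\}$ and $m'_p=m_p$ otherwise. Apply the last inequality to $K=\cA_{p_{i-1}}\cdots\cA_{p_1}X^{(i)}$, regarded as a module over window $p_i$. Its part with $m_{p_i}$ factors is $\cA_{p_{i-1}}\cdots\cA_{p_1}X^{(i-1)}$. By induction, for large $\ell$,
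\begin{equation}\label{eq:tensor}
\Big|\prod_{p\text{ good}}\cA_p\;\bar X\Big|\geq e^{\epsilon\delta\ell/(3g)}|X|.
\end{equation}

\emph{Comparison with $\cB$.} Group the windows with $\cA_p\neq\Q$ by the value of $\lfloor c_p/Q\rfloor$. There are at most $M=\lceil4C/\delta\rceil$ groups. Within one group $c_p$ is strictly increasing in $p$. For each $p$ in a group, choose $z_p\in Z^*$ with initial letter in window $p$, and let $\zeta_p$ have the single nonzero entry $z_p$ in position $j_p$. Evaluating $\prod_p\Theta(\zeta_p)\in\cB$ on a product of elements $u_p\in\f_{c_p-1}$ gives
\[
\sum_{\pi}\prod_p\langle z_p,[u_{\pi(p)},x_{j_p}]\rangle,
\]
summed over permutations of the group. The operator indexed by $p$ removes $c_{\pi(p)}$ factors, each of weight at most $(r+1)^p$. By the rearrangement inequality, the total weight removed is at most $\sum_pc_p(r+1)^p$. Equality requires that $\pi$ be the identity and that the $p$-th operator act only in window $p$.

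Use one copy of $\cB$ for each group. We find that the space in \eqref{eq:tensor} consists of lowest weight components of a quotient of $\cB^{\otimes M}X'$. Hence $(2H)^M\geq e^{\epsilon\delta\ell/(3g)}$, and we may take $\gamma=\epsilon\delta/(4gM)$.
\end{proof}

\subsection{Bounding the kernel}

\begin{prop}\label{prop:kernel}
Let $I\subseteq E$ be the common kernel of the $\Delta_u$. For large $\ell$ we have $|I|<(e^{1+\epsilon}g^{1+2\epsilon})^\ell\,|B|$.
\end{prop}

\begin{proof}
The splitting $L=L^\circ\oplus Z$ embeds $E$ in $E\otimes B$, by moving the factors from $Z$ into $B$. The operator $\Delta_u$ raises the number of these factors by at most one. The part raising it by one is
\[
\tau_u=\sum_j\sum_z\langle z^*,[u,x_j]\rangle\otimes(z\otimes\omega_j),
\]
where $z$ runs over a basis of $Z$ and the second tensor factor acts by multiplication in $B$. Let $\cS$ be the common kernel of the $\tau_u$ in the part of $E\otimes B$ of length at most $r$. The $\tau_u$ commute with $\cO$, so $\cS$ is a finite-dimensional module. It contains the top components of elements of $I$ for the number of factors in $B$. Giving $B$ order $0$ only increases mass, so $|I|\leq|\cS|$.

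Suppose that $\cS$ satisfies \eqref{eq:big}. For $\zeta\in(Z\otimes W)^*$ let $\partial_\zeta$ be the corresponding derivation of $B$. Let $\cS^{(j)}$ be the span of the $\partial_\zeta^j\cS$, and put $X_J=\sum_{j\leq J}\cS^{(j)}$. Each $X_J$ is a finite-dimensional module containing $\cS$, so it satisfies \eqref{eq:big}. We claim that for $J\leq k$,
\begin{equation}\label{eq:DM}
|\cB X_J|\leq(k+1)^2(\dim\fu)^J\,|X_k|.
\end{equation}

It suffices to show $|\cA^i\cS^{(j)}|\leq(\dim\fu)^J|X_k|$ for $i\leq k$ and $j\leq J$. For $i\leq j$ this follows from $\cA^i\cS^{(j)}\subseteq\Sym^i(\fu^*)\otimes\cS^{(j)}$. Let $i>j$. Assemble the $\tau_u$, $u\in\fu$, into one element $\tau\in\fu^*\otimes\cO\otimes B$. It preserves the bigrading and kills $\cS$. The commutator $[\partial_\zeta,\tau]=\Theta(\zeta)$ commutes with both $\tau$ and $\partial_\zeta$. So for $\xi\in\cS$,
\[
\tau^{i-j}\partial_\zeta^i\,\xi=(-1)^{i-j}\,\frac{i!}{j!}\;\Theta(\zeta)^{i-j}\partial_\zeta^j\,\xi .
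\]
These elements span an $\cO$-stable space $D=\tau^{i-j}\cS^{(i)}$ of mass at most $|X_k|$. On symmetric powers of $(Z\otimes W)^*$, the map
\[
\Sym^j\otimes\Sym^i\longrightarrow\Sym^i\otimes\Sym^j,\qquad\alpha\otimes\zeta^i\longmapsto\alpha\zeta^{i-j}\otimes\zeta^j
\]
is an isomorphism: up to a scalar it is a power of an $\mathfrak{sl}_2$ raising operator between opposite weight spaces. It follows that $\cA^i\cS^{(j)}=\cA^jD$. This space lies in $\Sym^j(\fu^*)\cdot D$, so its mass is at most $(\dim\fu)^j|D|$. This proves \eqref{eq:DM}.

We have $\dim\fu\leq2g^{2C\ell/k}$. Given $J$, choose $k>J$ with $2CJ\log g\leq k\gamma/3$. Proposition \ref{prop:products} and \eqref{eq:DM} give $|X_k|\geq e^{\gamma\ell/2}|X_J|$ for large $\ell$. Start from $J=0$ and repeat this step $\lceil2g/\gamma\rceil$ times. The integers chosen do not depend on $\ell$. We reach a subspace of $E\otimes B$ of mass greater than $e^{g\ell}|B|$, contradicting \eqref{eq:poisson}.
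\end{proof}

\begin{cor}\label{cor:upper}
For fixed $g\geq2$ we have $\dim H_c^{n-1}(F(R_g,n))\leq(n-1)!\,n^{\log g+o(1)}$.
\end{cor}

\begin{proof}
Put $N=n-1$, $r=N^2$ and $q=(1-1/N)/r$. Then $\prod_s(1-d_s)=1/N$, so $\frac12\log N\leq\ell\leq\log N$. Replacing $t$ by $1$ multiplies the mass of the part of $I$ with at most $C\ell$ factors by at most $t^{-C\ell}$. The remaining part contributes $o(1)$ by \eqref{eq:poisson}. Proposition \ref{prop:kernel} and \eqref{eq:B} therefore give, for large $N$,
\[
\sum_{N'}\binom r{N'}q^{N'}\dim I(N')\leq N^{1+\log g+O(\epsilon)},
\]
where the implied constant depends only on $g$. For $N\leq N'\leq2N$, the number $N'!\binom r{N'}q^{N'}$ is bounded below by a positive constant. By Lemma \ref{lem:inner}, $\dim I(N')/(N'-1)!$ is nondecreasing. So the left side is at least a constant times $\dim I(N)/(N-1)!$. Lemma \ref{lem:inner} and Proposition \ref{prop:known} identify $\dim I(N)$ with the dimension in question, and $\epsilon$ was arbitrary.
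\end{proof}

\section{Applications}

\subsection{A matching lower bound}

Let $c(n,m)$ be the unsigned Stirling number of the first kind. As a representation of $\GL(W)$, the multilinear part of $\Sym^m(L_n\otimes W)$ is a sum of $c(n,m)$ copies of $W^{\otimes m}$. By \eqref{eq:complex}, the virtual representation $\HH_1(n,m)-\HH_0(n,m)$ is $W^{\otimes m}$ times
\begin{equation}\label{eq:euler}
n\,c(n-1,m)-c(n,m)=c(n-1,m)-c(n-1,m-1).
\end{equation}
This is the formula of \cite[\S5.4]{GH24}.

\begin{lem}\label{lem:stirling}
For large $n$ there is an even $m=\log n+O(1)$ for which \eqref{eq:euler} is at least a positive constant times $(n-1)!\,(\log n)^{-3/2}$.
\end{lem}

\begin{proof}
We have $c(n-1,k+1)=(n-2)!\,\mathsf e_k$, where $\mathsf e_k$ is the $k$-th elementary symmetric function of $1,\frac12,\dots,\frac1{n-2}$. Put $H=\mathsf e_1-2=\log n+O(1)$. Since $\sum i^{-2}<2$,
\[
k\,\mathsf e_k\geq\mathsf e_1\mathsf e_{k-1}-2\mathsf e_{k-2}.
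\]
By induction, $k\,\mathsf e_k\geq H\mathsf e_{k-1}$ for $1\leq k\leq H$. Choose an odd $k\in(H-3,H-1]$. Then $\mathsf e_k-\mathsf e_{k-1}\geq\mathsf e_k/H\geq H^{k-1}/k!$. By Stirling's formula the last quantity has order $e^HH^{-3/2}$. Take $m=k+1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:wedge} and \ref{thm:main}]
For $m$ as in Lemma \ref{lem:stirling}, the dimension $g^m$ of $W^{\otimes m}$ has order $n^{\log g}$. Together with Corollary \ref{cor:upper} this proves Theorem \ref{thm:wedge}.

Now let $g=2$. By Proposition \ref{prop:known}, $\gr_0^WH_c^{n+2}(\M_{2,n})$ is a summand of $H_c^{n-1}(F(R_2,n))$, which gives the upper bound. The nonzero traces of $\SG_2\times\SG_3$ on $W$ are $2,-2,1,1,-1,-1$, and all occur at elements on which $\sgn_3$ is trivial. So for even $m\geq2$ the multiplicity of $\sgn_3$ in $W^{\otimes m}$ is $(2^m+2)/6$. Taking invariants of a finite group is exact, hence
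\begin{equation}\label{eq:lower}
\dim\gr_0^WH_c^{n+2}(\M_{2,n})\geq\sum_{m\geq2\text{ even}}\frac{2^m+2}6\,\max\big\{c(n-1,m)-c(n-1,m-1),\,0\big\}.
\end{equation}
Lemma \ref{lem:stirling} gives the stated lower bound. The result in degree $n+3$ follows from Chan's Euler characteristic.
\end{proof}

\subsection{Irreducible multiplicities}

\begin{proof}[Proof of Corollary \ref{cor:mult}]
The Plancherel expectation of the multiplicity divided by $\dim\chi_\pi$ is the total dimension divided by $n!$. So the upper bound follows from Theorem \ref{thm:main} and Markov's inequality.

For the lower bound, take $m$ from Lemma \ref{lem:stirling}. Let $\psi$ be the virtual character of $\SG_n$ on the $\sgn_3$-isotypic part of $\sgn_n\otimes(\HH_1(n,m)-\HH_0(n,m))$. The multiplicity of $\chi_\pi$ is at least $\langle\psi,\chi_\pi\rangle$. By orthogonality of characters, $\langle\psi,\chi_\pi\rangle/\dim\chi_\pi$ has mean $\psi(1)/n!\geq n^{\log2-1-o(1)}$ and variance $(n!)^{-2}\sum_{\sigma\neq1}\psi(\sigma)^2$. By Chebyshev's inequality it suffices to show that this variance is $O(n^{-2})$.

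The Frobenius characteristic of the Lie operad is $-\sum_d\frac{\mu(d)}d\log(1-p_d)$, where $\mu$ is the M\"obius function \cite[Chapter 8]{Reu}. So the trace of $h\in\SG_2\times\SG_3$ on $\sum_{n,m}y^m(\HH_1(n,m)-\HH_0(n,m))$ has characteristic
\[
(p_1-1)\prod_{k\geq1}(1-p_k)^{-a_k},\qquad a_k=\frac1k\sum_{d\mid k}\mu(d)\operatorname{tr}_W\big((yh)^{k/d}\big).
\]
For $|y|=1$ we have $|a_k|\leq2$. The coefficient of $\prod p_k^{i_k}$ then has modulus at most $3\prod_{k\geq2}(i_k+1)$. Averaging over $y$ and $h$, we get $|\psi(\sigma)|\leq3\cdot2^{j/2}z_\sigma$ when $\sigma$ moves $j$ points. Here $z_\sigma\leq(n-j)!\,j^{j/2}$ is the order of the centralizer. There are at most $2^j$ such conjugacy classes, and $n!/(n-j)!\geq(n/e)^j$. The variance is therefore at most
\[
9\sum_{j=2}^n\big(4e\sqrt j/n\big)^j=O(n^{-2}).\qedhere
\]
\end{proof}

\subsection{An open question}

Theorem \ref{thm:main} shows that the explicit bound \eqref{eq:lower} is sharp up to a factor $n^{o(1)}$. Our argument does not remove that factor, and it does not determine the character of $\gr_0^WH_c^{n+2}(\M_{2,n})$.

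\begin{question}
Is the dimension of $\gr_0^WH_c^{n+2}(\M_{2,n})$ of exact order $(n-1)!\,n^{\log2}(\log n)^{-3/2}$?
\end{question}

\end{document}
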